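# A short proof that the noncrossing clique operads are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo associated with each unitary magma $M$ an operad $\mathrm{NC}M$ of noncrossing decorated cliques. For finite $M$, he found a binary quadratic presentation of this operad and proved that it is Koszul. We obtain both results from one short induction on the bar complex. The proof uses no rewriting system, no enumeration and no Poincaré–Birkhoff–Witt (PBW) or Gröbner criterion. It works for every unitary magma and over every field.

## 1. Introduction

### The operads

Operads are nonsymmetric and defined over a field $\mathbb K$. We write $\mathbb K[S]$ for the vector space with basis $S$. Let $M$ be a *unitary magma*: a set with a product $\star$, not necessarily associative, that has a two-sided unit $1$.

Consider a convex polygon with vertices $0,\dots,n$. Its *arcs* are the pairs $(x,y)$ with $x<y$. The arc $(0,n)$ is the *base*, the arc $(i-1,i)$ is the *$i$-th edge*, and the other arcs are *diagonals*. Two arcs *cross* if they can be written $(x,y)$ and $(x',y')$ with $x<x'<y<y'$.

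An *$M$-clique* of arity $n\ge2$ is a labelling of all the arcs by elements of $M$. In arity $1$ there is just one clique, a single arc labelled $1$. The composite $p\circ_i q$ is obtained by gluing the base of $q$, labelled $b$, to the $i$-th edge of $p$, labelled $a$. The common arc gets the label $a\star b$, the other arcs of $p$ and $q$ keep their labels, and all new arcs get the label $1$.

These operations make the cliques a set-operad, whose linear span is denoted by $\mathrm CM$. Indeed, the clique of arity $1$ is a unit, so it suffices to check the two associativity axioms on cliques of arity at least $2$. Both sides of either axiom then glue the same three polygons along the same two *distinct* arcs. Each of these arcs receives a single product, which does not depend on the order of gluing.

A morphism of unitary magmas, applied to every label, commutes with gluing. The induced map on cliques is injective, or surjective, whenever the morphism is. So $\mathrm C$ is a functor preserving injections and surjections, which is [G17, Theorem 1.2.1]; see also [G20].

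A clique is *noncrossing* if no two diagonals with labels different from $1$ cross. Gluing preserves this property, so the noncrossing cliques span a suboperad $\mathrm{NC}M$.

### The theorem

Let $T$ be the set of cliques of arity $2$. Write $abc\in T$ for the triangle with base $a$, first edge $b$ and second edge $c$. For $w,x,y,z\in M$, consider the following monomials in the free operad $\mathrm{Free}(T)$:
$$
\lambda(a,b)=waz\circ_1 bxy,\qquad \rho(a,b)=wxa\circ_2 byz\qquad(a,b\in M).
$$
Let $\mathfrak R$ be the span, over all $w,x,y,z$, of the elements
$$
\begin{aligned}
&\lambda(a,b)-\lambda(a',b') &&\text{with } a\star b=a'\star b'\ne1, &&\text{(R1)}\\
&\lambda(a,b)-\rho(a',b') &&\text{with } a\star b=a'\star b'=1, &&\text{(R2)}\\
&\rho(a,b)-\rho(a',b') &&\text{with } a\star b=a'\star b'\ne1. &&\text{(R3)}
\end{aligned}
$$
These are the three families of relations in [G17, Theorem 3.2.1].

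**Theorem.** *For every unitary magma $M$ and every field $\mathbb K$, evaluation induces an isomorphism*
$$
\mathrm{Free}(T)/\langle\mathfrak R\rangle\;\cong\;\mathrm{NC}M,
$$
*and this binary quadratic operad is Koszul.*

### The previous proof

For finite $M$ and $\mathbb K$ of characteristic zero, the theorem is due to Giraudo. Its proof is sketched in [G17] and given in full in [G23, §3.2]. To my knowledge, it is the only proof in the literature. It has four ingredients:

1. a computation of the dimensions of $\mathrm{NC}M$, through a realization by labelled Schröder trees;
2. an orientation of the relations as a rewriting system on trees, which is shown to be convergent;
3. a count of the normal forms, which is matched with those dimensions;
4. the PBW criterion for Koszulity of Hoffbeck [H10] and Dotsenko–Khoroshkin [DK10].

That proof also yields a PBW basis, which is not part of the theorem and is not considered here.

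### What is new

The proof below needs none of these four ingredients. We observe that the bar differential of $\mathrm{NC}M$ acts on each diagonal separately, by the surjection $\star\colon M\times M\to M$. Splitting the polygon at one vertex then computes the bar homology by induction. This single computation gives both the presentation and Koszulity.

Beyond the definitions, we use only the long exact homology sequence and the Künneth formula $H(A\otimes B)\cong H(A)\otimes H(B)$ over a field. Nothing is counted, so $M$ need not be finite.

The general methods are classical. Filtering a bar complex to prove Koszulity goes back to Priddy [P70], and it is standard that bar homology in low degrees detects generators and relations. For $M=\{1\}$, the complex below is the cellular complex of the associahedron, up to duality, whose acyclicity expresses the Koszulity of the associative operad [GK94, M99]. Our splitting is modelled on the usual Catalan recursion for triangulations. We use none of these results as an input.

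## 2. The bar complex

We first recall the bar complex [GK94; LV12, §6.5], drawing planar trees as their dual polygon dissections. Let $P$ be an operad with $P(0)=0$ and $P(1)=\mathbb K$, and let $n\ge2$.

A *dissection* of the polygon $0,\dots,n$ is a set $D$ of pairwise noncrossing diagonals. It cuts the polygon into *cells*. The base of a cell $c$ joins its least and greatest vertices, and its arity $|c|$ is its number of sides minus one. Each $e\in D$ is an edge of one cell and the base of another. Put
$$
B_j(P,n)=\bigoplus_{|D|=j}\ \bigotimes_{c\text{ a cell of }D}P(|c|).
$$
In particular, $B_0(P,n)=P(n)$.

Fix a total order on the diagonals; different orders give isomorphic complexes. On the summand of $D=\{e_1<\dots<e_j\}$, the differential is
$$
\partial=\sum_{i=1}^{j}(-1)^{i-1}\partial_{e_i},
$$
where $\partial_e$ removes $e$ from $D$ and composes the decorations of the two cells adjacent to $e$.

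Our degree $j$ is one less than the usual bar degree, which counts cells. The top degree is $n-2$, and corresponds to triangulations. A binary quadratic operad $P$ is *Koszul* if
$$
H_j\big(B(P,n)\big)=0\qquad\text{for all } n\ge2 \text{ and } j\ne n-2. \tag{1}
$$
This is the standard definition by diagonal bar homology, as in [H10]. Its equivalent forms are given in [LV12, §§7.3–7.4].

To describe this complex for $\mathrm{NC}M$, consider the two complexes
$$
V=\Big(\mathbb K[M\times M]\xrightarrow{\ (a,b)\,\mapsto\, a\star b\ }\mathbb K[M]\Big),
\qquad W=V/\mathbb K[\{1\}],
$$
placed in degrees $1$ and $0$. Since $a\star1=a$, both differentials are surjective. Hence
$$
V\text{ and }W\text{ have homology only in degree }1. \tag{2}
$$

Take the tensor product of copies of $V$, one for each diagonal of the polygon $0,\dots,n$. Its basis consists of the labellings of the diagonals by elements of $M\sqcup(M\times M)$. Call a diagonal *absent* if its label is $1\in M$, and *present* otherwise. In particular, a diagonal labelled by a pair is always present, even if the pair is $(1,1)$.

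A *diagram* is such a labelling in which no two present diagonals cross. The differential never makes an absent diagonal present, so the diagrams span a subcomplex $X_n$.

**Lemma.** *There is an isomorphism of complexes $B(\mathrm{NC}M,n)\cong\mathbb K[M^{n+1}]\otimes X_n$, where the first factor is in degree $0$.*

*Proof.* A basis element of $B(\mathrm{NC}M,n)$ is a dissection $D$ with a noncrossing clique in each cell. Record the labels of the $n+1$ sides of the polygon, and label its diagonals as follows.

- A diagonal in $D$ gets the pair $(a,b)$, where $a$ is its label as an edge of one cell and $b$ is its label as the base of the other.
- A diagonal of a cell keeps its label in that cell.
- A diagonal crossing a member of $D$ gets the label $1$.

The result is a diagram. Conversely, in any diagram the diagonals labelled by pairs form a dissection, and every other present diagonal lies within one of its cells. So we have a degree-preserving bijection of bases.

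By the definition of composition, $\partial_e$ replaces the label $(a,b)$ of $e$ by $a\star b$ and changes no other label. The signs $(-1)^{i-1}$ are those of the tensor product differential. ∎

## 3. The homology

**Proposition.** *For every $n\ge2$, the complex $X_n$ has homology only in degree $n-2$.*

*Proof.* We use induction on $n$. A triangle has no diagonals, so $X_2=\mathbb K$ in degree $0$. Let $n\ge3$, and put
$$
L_1=R_1=\mathbb K,\qquad L_j=V\otimes X_j,\qquad R_j=W\otimes X_j\qquad(2\le j<n).
$$
By (2), the induction hypothesis and the Künneth formula, $L_j$ and $R_j$ have homology only in degree $j-1$, for $1\le j<n$.

Define the *apex* of a diagram to be the least $k$ such that $(k,n)$ is a present diagonal, or $n-1$ if there is no such $k$. The differential cannot decrease the apex. So the diagrams with apex at least $k$ span a subcomplex $F_k$, and
$$
X_n=F_1\supseteq F_2\supseteq\dots\supseteq F_n=0 .
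$$

In a diagram with apex $k$, no present diagonal $(x,y)$ satisfies $x<k<y$. If $y<n$, it would cross the present diagonal $(k,n)$. If $y=n$, it would contradict the definition of $k$. A diagram with apex $k$ therefore amounts to two independent choices:

- if $k\ge2$, a diagram on the polygon $0,\dots,k$ and an arbitrary label on its base $(0,k)$;
- if $n-k\ge2$, a diagram on the polygon $k,\dots,n$ and a label other than $1$ on its base $(k,n)$.

A term of the differential has a larger apex exactly when the label of the diagonal $(k,n)$ becomes $1$. Setting these terms to zero replaces $V$ by $W$ on that diagonal. Thus reordering the tensor factors, with the usual signs, gives an isomorphism of complexes
$$
F_k/F_{k+1}\;\cong\;L_k\otimes R_{n-k}\qquad(1\le k\le n-1). \tag{3}
$$

By the Künneth formula, each of these quotients has homology only in degree $(k-1)+(n-k-1)=n-2$. By the long exact sequences, the same is true successively of $F_{n-1},\dots,F_1=X_n$. ∎

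## 4. Proof of the theorem

Put $P=\mathrm{NC}M$. By the Lemma and the Proposition, $P$ satisfies (1). It remains to establish the presentation.

**Arity 3.** The monomials of $\mathrm{Free}(T)(3)$ are the $\lambda(a,b)$ and $\rho(a,b)$, for all $w,x,y,z$. Each evaluates to a square with base $w$ and edges $x,y,z$. The labels of its diagonals $(0,2)$ and $(1,3)$ are $a\star b$ and $1$ for $\lambda(a,b)$, and $1$ and $a\star b$ for $\rho(a,b)$. Every noncrossing square arises in this way.

Since evaluation sends basis elements to basis elements, its kernel is spanned by the differences of monomials with the same value. Up to sign, these are (R1)–(R3), together with $\lambda(a,b)-\lambda(a',b')$ and $\rho(a,b)-\rho(a',b')$ for $a\star b=a'\star b'=1$. Each of the latter is a difference of two elements (R2). So the kernel in arity $3$ is exactly $\mathfrak R$.

Evaluation therefore induces a morphism
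$$
\pi\colon Q=\mathrm{Free}(T)/\langle\mathfrak R\rangle\longrightarrow P
$$
that is bijective in arities at most $3$.

**Higher arities.** Let $n\ge4$, and suppose that $\pi$ is bijective in arities less than $n$. Every cell of a nonempty dissection has arity less than $n$. So for $j\ge1$, the chain map induced by $\pi$ identifies $B_j(Q,n)$ with $B_j(P,n)$. Call this space $B_j$, and consider
$$
B_1/\partial B_2\xrightarrow{\ \partial\ }Q(n)\xrightarrow{\ \pi\ }P(n).
$$

The first map is surjective, because $Q$ is generated in arity $2$. The composite is bijective, because $n-2\ge2$ and so (1) gives $H_0(B(P,n))=H_1(B(P,n))=0$. Hence $\pi$ is bijective in arity $n$.

By induction, $\pi$ is an isomorphism. Thus $\mathrm{NC}M$ is binary and quadratic with the stated presentation, and (1) says that it is Koszul. ∎

**Remark.** The same induction gives the dimensions of the Koszul dual. Let $|M|=m$ be finite. Then $\dim H_1(V)=u$ and $\dim H_1(W)=u+1$, where $u=m^2-m$. By (3), the numbers $h_n=\dim H_{n-2}(X_n)$ satisfy $h_2=1$ and
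$$
h_n=(2u+1)\,h_{n-1}+u(u+1)\sum_{k=2}^{n-2}h_kh_{n-k}\qquad(n\ge3).
$$
The top bar homology in arity $n$ has the same dimension as $\mathrm{NC}M^!(n)$ [LV12, §§7.2–7.3], so $\dim \mathrm{NC}M^!(n)=m^{n+1}h_n$. For $m=2$ and $n=2,3,4,5$, this gives $8,\ 80,\ 992,\ 13760$, in agreement with [G17].

## References

[DK10] V. Dotsenko and A. Khoroshkin, *Gröbner bases for operads*, Duke Math. J. 153 (2010), 363–396.

[GK94] V. Ginzburg and M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994), 203–272.

[G17] S. Giraudo, *Combalgebraic structures on decorated cliques*, Sém. Lothar. Combin. 78B (2017), Article 15. Numbering follows arXiv:1709.08416.

[G20] S. Giraudo, *Operads of decorated cliques I: Construction and quotients*, Sém. Lothar. Combin. 79 (2020), Article B79g; arXiv:2104.12381.

[G23] S. Giraudo, *Operads of decorated cliques II: Noncrossing cliques*, Sém. Lothar. Combin. 79 (2023), Article B79h. Numbering follows arXiv:2402.01500. An earlier version is part of arXiv:1702.00217.

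[H10] E. Hoffbeck, *A Poincaré–Birkhoff–Witt criterion for Koszul operads*, Manuscripta Math. 131 (2010), 87–110; arXiv:0709.2286.

[LV12] J.-L. Loday and B. Vallette, *Algebraic Operads*, Grundlehren Math. Wiss. 346, Springer, 2012.

[M99] M. Markl, *Simplex, associahedron, and cyclohedron*, Contemp. Math. 227 (1999), 235–265; arXiv:alg-geom/9707009.

[P70] S. Priddy, *Koszul resolutions*, Trans. Amer. Math. Soc. 152 (1970), 39–60.
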